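\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\mpc}{\mathbf{c}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\title[Integral Natural Transformations]
{Natural Transformations\\
from Constructible Functions\\ to Integral Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The MacPherson-Schwartz-Chern class is the only natural transformation from constructible functions to integral homology, or to integral Chow groups, that respects products and has the correct top component on the projective line. Over an arbitrary coefficient ring, all such transformations are obtained from it by Steenrod operations. With no hypothesis on products, we prove the integral conjecture of Kennedy, McCrory and Yokura for homology above the middle dimension, for zero-cycles, for divisors, and for codimension two cycles in dimension at least four.
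\end{abstract}

\maketitle

\section{Introduction}

The MacPherson-Schwartz-Chern class $\mpc$ \cite{macp} \cite{bs} is usually characterized by its value on every nonsingular variety. Yokura \cite{yok91} asked which natural transformations from constructible functions to homology remain when this condition is dropped. Kennedy, McCrory and Yokura \cite{kmy} showed that, modulo torsion, they are the linear combinations of the components of $\mpc$. They conjectured that the same holds with integer coefficients, both in singular homology and in the Chow groups. The later surveys \cite[Remark 7.3]{sy} and \cite[\S6]{yok} still give only the result modulo torsion.

We will first show that the integral class can be characterized without mentioning tangent bundles. A natural transformation which respects products, and whose top component on $\PP^1$ is $[\PP^1]$, is equal to $\mpc$. More generally we find all such transformations with coefficients in any commutative ring $R$ (Theorem~\ref{mult}). They correspond bijectively to the additive power series $x+\cdots$ over $R$. Thus torsion coefficients do allow new transformations, and Steenrod operations account for all of them. Vishik \cite{vishik} has a classification of the same shape for multiplicative operations on Chow groups. Those operations respect rational equivalence and pullbacks by definition; here neither property is available in advance.

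We then drop the hypothesis on products. We prove the conjecture of \cite{kmy} in $H_j(X)$ for every $j>\dim X$ (Theorem~\ref{hom}). In the Chow groups we prove it for zero-cycles and divisors on every variety, and for cycles of codimension two when $\dim X\geq4$ (Theorem~\ref{chow}). We do not settle the whole conjecture. Without the product hypothesis we claim nothing about homology in lower degrees, about cycles of positive dimension and codimension at least three, or about curves on threefolds.

The proof in \cite{kmy} divides by the order of a Galois group. We use instead correspondences whose degrees are prescribed modulo an integer. Most of them come from Lemma~\ref{link}, which replaces a cycle by a complete intersection while preserving a given relation. It is a form of linkage, and is related to the presentations of cycles by divisors in \cite{iso} and \cite{kv}. In section~\ref{lef} we also use a topological version of the modified diagonal of Gross and Schoen \cite{gs}. Unlike \cite{kmy}, we use resolution of singularities freely.

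\section{The functors}
\label{func}

Varieties are complex, projective and irreducible unless we say otherwise. The group $\CC(X)$ of constructible functions is generated by the characteristic functions $\cf_Z$ of closed subvarieties, and a morphism $f$ acts by $f_*\cf_Z(y)=\chi(f^{-1}(y)\cap Z)$. The target of our transformations will be one of two functors, with coefficients in a commutative ring $R$ (omitted when $R=\ZZ$):
\begin{itemize}
\item {\bf Singular homology} $H_*(X;R)$.
\item {\bf Chow groups} $A_*(X)\otimes R$, as in \cite{int}. We give $A_i$ the degree $2i$.
\end{itemize}
On a nonsingular variety of dimension $n$ we identify these with the cohomology ring and the Chow ring, and we say that a class of degree $j$ has {\em codegree} $2n-j$. We write $\mpc_i$ for the component of $\mpc$ of degree $2i$, and $s_k$ for the sum of the $k$th powers of the Chern roots of a vector bundle.

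Given a natural transformation $\tau$ from $\CC$ to $H_*$ or $A_*$, let $r_i[\PP^i]$ be the top component of $\tau(\cf_{\PP^i})$. We call $\tau-\sum r_i\mpc_i$ the {\em defect} of $\tau$. By \cite[Thm.\ 2]{kmy} all its values are torsion. The conjecture asserts that it is zero.

For a natural transformation $\sigma$ we abbreviate $\sigma(\cf_X)$ to $\sigma(X)$. We say that $\sigma$ {\em vanishes below dimension $n$} if $\sigma(X)=0$ whenever $\dim X<n$. In that case every morphism $f:Y\to X$ with $\dim X\leq\dim Y=n$ satisfies
\begin{equation}
\label{deg}
f_*\sigma(Y)=\deg(f)\,\sigma(X),
\end{equation}
where $\deg f=0$ unless $f$ is generically finite. Indeed $f_*\cf_Y-\deg(f)\cf_X$ is supported in dimension less than $n$. If in addition $\sigma(X)=0$ for all nonsingular $X$ of dimension $n$, then resolution of singularities and (\ref{deg}) show that $\sigma$ vanishes below dimension $n+1$.

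\section{Galois coverings}
\label{gal}

The following lemma allows us to work modulo a prime.

\begin{lemma}
\label{exp}
Suppose that $\sigma$ takes values in a single degree $j<2n$, with any coefficients $R$, and vanishes below dimension $n$. If $\dim X=n$, then $\sigma(X)$ is torsion, and for each prime $p$ its $p$-primary part $\sigma_p(X)$ is killed by $p$.
\end{lemma}

\begin{proof}
We first recall the transfer. Let a finite group $G$ act faithfully on a normal variety $Z$. By chains we mean either algebraic cycles or simplicial chains for a sufficiently fine equivariant triangulation. For a subgroup $K$, send each subvariety or simplex of $Z/K$ to the sum of those lying over it, each weighted by the order of its pointwise stabilizer in $K$ \cite[Example 1.7.6]{int}. This identifies the chains on $Z/K$ with the $K$-invariant chains on $Z$ whose coefficients are divisible by these weights. For $K'\subset K$, the pushforward $N$ from $Z/K'$ to $Z/K$ becomes the sum over $K/K'$. The inclusion of invariants defines the transfer $T$ in the opposite direction.

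The transfer commutes with the simplicial boundary. It also respects rational equivalence: if $T[V]=\sum e_{V'}[V']$ and $u$ is a nonzero rational function on $V$, then $T(\operatorname{div}u)=\sum e_{V'}\operatorname{div}(u|_{V'})$. For $K'=1$ this holds because both sides are $K$-invariant and have the same pushforward. The general case follows by transferring both sides to $Z$. Thus $N$ and $T$ are defined on both of our functors, and they satisfy the double coset formula.

Now localize all groups at $p$. It suffices to show that $p\sigma(X)=0$. Put $t_K=p\sigma(Z/K)$. If $K'$ is normal of index $p$ in $K$, then by (\ref{deg})
\[
Tt_K=TN\sigma(Z/K')=\sum_{g\in K/K'}g_*\sigma(Z/K')=t_{K'}.
\]
Hence $Tt_K=t_{K'}$ for every subgroup $K'$ of a $p$-group $K$. Apply this to the map $\PP^n\to\PP^n$ which raises the coordinates to the $p$th power. Its transfer is multiplication by $p^{n-i}$ in degree $2i$. Since $j<2n$, we obtain $p\sigma(\PP^n)=0$.

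For general $X$, use \cite[Lemmas 1 and 2]{kmy} to choose $Z$, $G$ and $K\subset G$ so that $Z/G=\PP^n$ and $Z/K$ is the normalization of $X$. Let $P$ be a Sylow $p$-subgroup of $G$ containing a Sylow $p$-subgroup $Q$ of $K$. The pushforward of $t_P$ to $\PP^n$ is zero. Transferring it back to $Z/P$ gives
\[
0=\sum_{g\in P\backslash G/P}[P:P\cap gPg^{-1}]\,t_P=[G:P]\,t_P.
\]
Thus $t_P=0$, and so $t_Q=0$. The pushforward of $t_Q$ to $X$ is $[K:Q]\,p\sigma(X)$, and $[K:Q]$ is prime to $p$.
\end{proof}

\section{Complete intersections}
\label{ci}

In this section congruences are modulo a fixed positive integer $m$. If $\xi$ is a vector bundle on a nonsingular variety, then $c(\xi)^e\equiv1$ for every sufficiently high power $e$ of $m$, with a bound depending only on the dimension. Thus $c(\xi)^{-1}$ is congruent to the Chern class of the vector bundle $\xi^-=\xi^{\oplus(e-1)}$.

\begin{lemma}
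\label{link}
Let $\Omega$ be a nonsingular variety, $\nu$ a vector bundle on $\Omega$, and $\delta$ a class in $A^*(\Omega)/m$ or $H^*(\Omega;\ZZ/m)$. Let $Z$ be a finite disjoint union of nonsingular varieties of dimension $n$, and let $z:Z\to\Omega$ be a morphism such that
\begin{equation}
\label{hyp}
z_*z^*\delta=0,\qquad c(TZ)\cdot z^*\delta=z^*(c(\nu)\cdot\delta).
\end{equation}
Then there exist a nonsingular variety $\Omega'$, a morphism $\pi:\Omega'\to\Omega$, and very ample divisors $D_1,\dots,D_l$ on $\Omega'$, with $l=\dim\Omega'-n$, whose product $\gamma$ satisfies
\[
\pi_*\gamma\equiv z_*[Z],\qquad \gamma\cdot\pi^*\delta=0.
\]
\end{lemma}

\begin{proof}
We omit pullbacks from the notation. Embed $Z$ in $\PP^M$ so that the hyperplane class is divisible by $m$ on $Z$. Together with $z$ this gives an embedding $\iota:Z\to\Omega\times\PP^M$, with normal bundle $\mathcal N$ of rank $s$, say. The first hypothesis and the projective bundle formula give $\iota_*(\delta|_Z)=0$. Taking $M$ large, we can choose $b\geq1$ so that
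\[
\mathcal F=T\Omega\oplus\nu^-\oplus\OO^{\oplus b}
\]
has rank $s$. Then $c_s(\mathcal F)=0$, and the second hypothesis gives
\begin{equation}
\label{normal}
c(\mathcal F)\cdot\delta|_Z=c(\mathcal N)\cdot\delta|_Z.
\end{equation}

Let $\beta$ be the blowup of $\Omega\times\PP^M$ along $Z$. Let $\kappa$ be the inclusion of the exceptional divisor $E$, and put $\zeta=-E|_E$. Then
\[
c_s(\mathcal F(-E))=-\kappa_*\sum_{k=1}^{s}c_{s-k}(\mathcal F)\,\zeta^{k-1}.
\]
Only the term $k=s$ survives pushforward, so $\beta_*c_s(\mathcal F(-E))=-\iota_*[Z]$. After multiplying by $\delta$ we may replace $\mathcal F$ by $\mathcal N$ in the sum, by (\ref{normal}). The sum is then the top Chern class of the excess bundle $\mathcal N/\OO_E(E)$. The key formula \cite[Prop.\ 6.7(a)]{int}, which holds in singular cohomology as well, now gives
\[
c_s(\mathcal F(-E))\cdot\delta=-\beta^*\iota_*(\delta|_Z)=0.
\]

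Let $\Omega'$ be the bundle of complete flags in $\mathcal F(-E)$. On $\Omega'$ the Chern roots $x_1,\dots,x_s$ are divisor classes, and the monomial $\mu=x_1^{s-1}x_2^{s-2}\cdots x_{s-1}$ has degree $\pm1$ on the fibers. For one choice of sign, $\pm\mu\,x_1\cdots x_s$ is therefore a product of $l$ divisor classes with both required properties. Adding a large multiple of $m$ times an ample class makes each factor very ample.
\end{proof}

We call a nonsingular variety {\em cellular} if it is paved by affine spaces. Its Chow groups are then free and isomorphic to its homology \cite[Example 19.1.11]{int}.

\begin{lemma}
\label{cell}
Let $\xi$ be a vector bundle on a nonsingular variety $X$. There is a morphism $h:X\to B$ to a cellular variety, of dimension as large as we like, such that $h^*c(TB)\equiv c(\xi)$. The same $B$ serves for all $X$ of a given dimension and all $\xi$ of a given rank. For each class $b$ on $B$, the class $h^*b$ is congruent to a polynomial in the Chern classes of $\xi$, and the polynomial depends only on $b$.
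\end{lemma}

\begin{proof}
Twisting by the $m$th power of a sufficiently ample line bundle, we may assume that $\xi$ is generated by its sections, and hence by $\operatorname{rank}\xi+\dim X$ of them. Thus $\xi$ is the pullback of the universal quotient bundle $U$ on a fixed Grassmannian $\mathbf G$. Let $B$ be the projective completion of $U\oplus(T\mathbf G)^-\oplus\OO^{\oplus k}$, for any $k$. Let $h$ be the classifying map followed by the zero section.
\end{proof}

\section{Products}
\label{prod}

\begin{lemma}
\label{der}
Fix a prime $p$ and an integer $q>0$. Suppose that to each nonsingular variety $X$ is assigned a class $\sigma(X)$ of codegree $q$, with coefficients in $R$, which is killed by $p$. Suppose that {\rm(\ref{deg})} holds for morphisms between nonsingular varieties of equal dimension, that $\sigma(\PP^1)=0$, and that
\begin{equation}
\label{leibniz}
\sigma(X\times X')=\sigma(X)\times1+1\times\sigma(X').
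\end{equation}
If $q$ is odd, then $\sigma=0$. If $q=2k$, there is an element $a\in R$ with $pa=0$ such that $\sigma(X)=a\,s_k(TX)$ for all $X$.
\end{lemma}

\begin{proof}
Congruences are modulo $p$. The main step is to show that for a morphism $g:V\to X$ of nonsingular varieties, with $d=\dim X>0$,
\begin{equation}
\label{framed}
g^*c(TX)\equiv1\ \text{ in }A^*(V)\quad\text{implies}\quad g^*\sigma(X)=0.
\end{equation}

Put $P=(\PP^1)^d$, $W_1=V\times X$, $W_2=V\times P$, and $\Omega=V\times X\times P$. Let $F_i:\Omega\to W_i$ be the projections. Let $\Gamma_1\subset W_1$ be the graph of $g$, and let $\Gamma_2=V\times\{0\}\subset W_2$. Define
\[
\delta=F_1^*[\Gamma_1]-F_2^*[\Gamma_2]\in A^*(\Omega)/p.
\]
Map $Z=W_1\sqcup W_2$ to $\Omega$ by $z(v,x)=(v,x,0)$ and $z(v,t)=(v,g(v),t)$. Then $z^*\delta$ is $[\Gamma_1]$ on $W_1$. On $W_2$ it is $-[\Gamma_2]$, because $g^*c_d(TX)\equiv0$. The varieties $\Gamma_1$ and $\Gamma_2$ map isomorphically to the same subvariety of $\Omega$, and $c(TW_i)\equiv c(TV)$ along $\Gamma_i$. Hence (\ref{hyp}) holds with $\nu=TV$ and $m=p$. Take $\Omega'$, $\pi$, $D_1,\dots,D_l$ and $\gamma$ from Lemma~\ref{link}.

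Choose a surjection $\OO^{\oplus M}\to\OO(D_1)\oplus\dots\oplus\OO(D_l)$, and let $K\subset\Omega'\times\Aff^M$ be the total space of its kernel. It is nonsingular of dimension $\dim W_i+M$, and its class in $\Omega'\times\Aff^M$ is the pullback of $\gamma$. Let $Y$ be a resolution of the closure of $K$ in $\Omega'\times(\PP^1)^M$ which is an isomorphism over $K$. Since $K$ is a vector bundle, $\sigma(Y)|_K$ is the pullback of a unique class $\omega$ on $\Omega'$, and $p\omega=0$.

Apply (\ref{deg}) to the morphism $Y\to W_i\times(\PP^1)^M$, and restrict to the open set $W_i\times\Aff^M$, whose inverse image is $K$. The degree of this morphism is $(F_i\pi)_*\gamma\equiv1$. By (\ref{leibniz}) and homotopy invariance we obtain
\[
(F_i\pi)_*(\gamma\cdot\omega)=\sigma(W_i)\qquad(i=1,2).
\]
Multiply by $[\Gamma_i]$, push forward to $V$, and subtract one equation from the other. On the left we get the pushforward of $\pi^*\delta\cdot\gamma\cdot\omega$, which is zero. On the right we get $(\sigma(V)+g^*\sigma(X))-\sigma(V)$. This proves (\ref{framed}).

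Now let $V$ be any nonsingular variety of dimension $v$, and apply Lemma~\ref{cell} to $(TV)^-$. The morphism $(\mathrm{id},h):V\to V\times B$ satisfies the hypothesis of (\ref{framed}), so
\[
\sigma(V)=-h^*\sigma(B).
\]
Since $B$ is cellular, $\sigma(B)$ is a combination of algebraic classes with coefficients in $R[p]$, the subgroup of $R$ killed by $p$. This settles the case of odd $q$. If $q=2k$, we obtain a polynomial $\Phi_v$ of weight $k$, with coefficients in $R[p]$, such that $\sigma(V)=\Phi_v(c(TV))$ for all $V$ of dimension $v$. Multiplying by copies of $\PP^1$ and restricting to a fiber, we see that the same formula holds when $\dim V\leq v$.

Let $N>k$ be a power of $p$, and write $\sigma(\PP^N)=ax^k$, where $x$ is the hyperplane class. On $V=(\PP^N)^k$ we have $\sigma(V)=a\sum x_i^k$, while $c(TV)\equiv\prod(1+x_i)$ up to codimension $k$. The monomials of weight $k$ in these Chern classes are linearly independent modulo $p$. Hence $\Phi_v=a\,s_k$ for every $v\geq kN$.
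\end{proof}

\section{The Lefschetz range}
\label{lef}

In low codegree the Lefschetz hyperplane theorem can take the place of the product formula.

\begin{lemma}
\label{range}
Let $0<q<n$. Suppose that to each nonsingular variety $X$ of dimension $n$ is assigned a class $\sigma(X)\in H^q(X;\Lambda)$, and that {\rm(\ref{deg})} holds for morphisms between such varieties. Suppose that either
\begin{itemize}
\item[(a)] $\Lambda=\ZZ$ and every $\sigma(X)$ is torsion, or
\item[(b)] $\Lambda=\QQ/\ZZ$, $q$ is odd, and a single integer $m>0$ kills every $\sigma(X)$.
\end{itemize}
Then $\sigma=0$.
\end{lemma}

\begin{proof}
In case (a), let $m$ be any positive integer and let $a\in H_q(X;\ZZ/m)$. In case (b), let $a\in H_q(X;\ZZ)$. It suffices to show that $\sigma(X)$ pairs to zero with $a$. All classes constructed from $a$ will have the same coefficients as $a$, and congruences are modulo $m$.

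We first realize $a$ on a variety of dimension $n-1$. By Lemma~\ref{cell} there are morphisms $h:X\to B$ and $h':X\to B'$ to cellular varieties, with $\dim B>n$, such that
\[
h^*c(TB)\equiv c(TX),\qquad h'^*c(TB')\equiv c(TX)^{-1}.
\]
Choose nonsingular complete intersections $X'\subset B$ of dimension $n$ and $V\subset X\times X'\times B'$ of dimension $n-1$, using very ample divisors whose classes are divisible by $m$. By the Lefschetz theorem $H^q(X';\Lambda)=H^q(B;\Lambda)$. This group is torsion-free in case (a) and zero in case (b). Therefore $\sigma(X')=0$.

With any coefficients, the map $H_k(V)\to H_k(X\times B\times B')$ is injective for $k<q$ and surjective for $k=q$. Choose a class $A$ of degree $q$ on $V$ which maps to $(\mathrm{id},h,h')_*a$. Let $g:V\to X$ and $g':V\to X'$ be the projections. Then $g_*A=a$, and
\begin{equation}
\label{chern}
c(TV)\frown A\equiv g^*c(TX)\frown A\equiv g'^*c(TX')\frown A.
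\end{equation}
Indeed the three Chern classes are congruent to the restrictions of $c(TX)c(TB)c(TB')$, of $c(TX)$, and of $c(TB)$. These agree after pullback by $(\mathrm{id},h,h')$, and injectivity in degrees below $q$ gives (\ref{chern}).

Let $\psi$, $\psi'$ and $\psi''$ be the Poincar\'e duals of $g_*A$ on $X$, of $g'_*A$ on $X'$, and of $A\times\{0\}$ on $V\times\PP^1$. The class $g^*\psi\frown[V]$ has degree $q-2$. Its image in $X\times X'\times B'$ is divisible by $m$, because the class of $V$ is. By injectivity $g^*\psi\equiv0$. In the same way $g'^*\psi'\equiv0$.

Next we construct a correspondence. Let
\[
\Omega=X\times X'\times(V\times\PP^1)^{q+1},\qquad
\delta=\psi+\psi'+\psi''_1+\dots+\psi''_{q+1},
\]
where each term is pulled back from its own factor. Fix a point $o\in V$, and use $g(o)$, $g'(o)$ and $(o,0)$ as base points of the factors. For each subset $S\subset\{1,\dots,q+1\}$ we define a morphism $Z_S\to\Omega$. Let $Z_\emptyset=X$, included as the first factor. If $S$ is not empty, let $Z_S=V\times\PP^1$, and send $(v,t)$ to the point with coordinates $g(v)$ in $X$, $g'(o)$ in $X'$, and
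\[
(v,t)\ \text{ if }k=\min S,\qquad
(v,0)\ \text{ for other }k\in S,\qquad
(o,0)\ \text{ if }k\notin S
\]
in the $k$th copy of $V\times\PP^1$. Define $Z'_S\to\Omega$ in the same way, with the roles of $X$ and $X'$ exchanged. Let $Z$ be a disjoint union of copies of these varieties, with multiplicities congruent to the coefficients in
\[
\sum_S(-1)^{|S|}\,(Z_S-Z'_S).
\]

We check (\ref{hyp}) with $\nu=TX\oplus TX'$. Modulo $m$, the pullback of $\delta$ is $\psi$ on $X$, $\psi'$ on $X'$, and $\psi''$ on every other component. The second condition therefore follows from (\ref{chern}). The contribution of all the $Z_S$ to $z_*z^*\delta$ is a pushforward of
\[
\sum_S(-1)^{|S|}\Delta_{S*}A\in H_q(V\times V^{q+1}),
\]
where $\Delta_S(v)$ has $v$ in the first factor and in the positions belonging to $S$, and $o$ elsewhere. Up to sign this is the projection of the diagonal image of $A$ to the summand computed by the complex $C_*(V)\otimes C_*(V,o)^{\otimes(q+1)}$. Since $V$ is connected, that summand is zero in degrees less than $q+1$. The same argument applies to the $Z'_S$. Thus $z_*z^*\delta\equiv0$.

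Apply Lemma~\ref{link}, and let $Y\subset\Omega'$ be a nonsingular complete intersection of divisors in the classes $D_1,\dots,D_l$. The class $\delta|_Y\frown[Y]$ has degree $q<n$, and it vanishes modulo $m$ on $\Omega'$. By the Lefschetz theorem $\delta|_Y\equiv0$, so $\delta|_Y$ pairs to zero with $\sigma(Y)$. The degree of $Y$ over $X$ is congruent to $1$, its degree over $X'$ to $-1$, and its degree over each copy of $V\times\PP^1$ to $0$. By (\ref{deg}),
\[
0=\langle\delta|_Y,\sigma(Y)\rangle
=\langle\psi,\sigma(X)\rangle-\langle\psi',\sigma(X')\rangle
=\langle\psi,\sigma(X)\rangle.\qedhere
\]
\end{proof}

\section{Curves}
\label{curves}

Zero-cycles lie outside the Lefschetz range. To treat them we show that a cyclic covering which comes from the Albanese variety also comes from a curve, after a base change of degree prime to its order.

\begin{lemma}
\label{curve}
Let $X$ be a nonsingular variety of dimension $n$, and let $a\in H^1(X)$ be a class not divisible by the prime $p$. There exist a nonsingular variety $Y$ of dimension $n$, a nonsingular curve $C$, morphisms $f:Y\to X$ and $g:Y\to C$, and a class $\alpha\in H^1(C)$, such that modulo $p$
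\[
f^*a\equiv g^*\alpha,\qquad \deg f\not\equiv0,\qquad \deg g\equiv0.
\]
\end{lemma}

\begin{proof}
The class $a$ defines a connected cyclic covering $\tilde X\to X$ of degree $p$, with generator $t$. It is induced from an isogeny $J\to\operatorname{Alb}X$. Thus there is a morphism $e:\tilde X\to J$ with $e(tx)=e(x)+\eta$, where $\eta$ has order $p$. Let $C$ be a nonsingular complete intersection curve in the dual of $J$ (the dual itself if $\dim J=1$). By the Lefschetz theorem $J$ embeds in $\Pic^0C$. We regard $\eta$ as a line bundle on $C$, or equivalently as a unitary character of $H_1(C)$.

Choose a nonseparating simple closed curve $b\subset C$ with $\eta(b)\neq1$. Cut $C$ along $b$ and glue $p$ copies cyclically. This gives a covering $\rho:\tilde C\to C$, whose generator we also call $t$. Let $\alpha$ be an integral class whose reduction classifies it. The $p$ lifts of $b$ are homologous, since consecutive lifts together bound one of the copies.

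We claim that there is a line bundle $L$ on $\tilde C$, of degree prime to $p$, such that
\begin{equation}
\label{twist}
t^*L\cong L\otimes\rho^*\eta^{-1}.
\end{equation}
Write $\eta=\OO(D)$ and $pD=\operatorname{div}u$. By Tsen's theorem $u$ is the norm of a rational function $w$ on $\tilde C$. The divisor $\operatorname{div}w-\rho^*D$ pushes forward to zero. Since $t$ acts freely, it has the form $t^*F-F$, and $L=\OO(F)$ satisfies (\ref{twist}). If $p$ divided $\deg L$, we could twist by a bundle from $C$ and assume that $L$ has degree zero. The character $t^*L\otimes L^{-1}$ would then be trivial on a lift of $b$, whereas $\rho^*\eta^{-1}$ is not. This proves the claim.

Let $\mathcal P$ be the Poincar\'e bundle on $\Pic^0C\times C$, normalized at a point of $C$. By the seesaw principle, translation by $\eta$ in the first factor pulls it back to $\mathcal P\otimes\eta$. By (\ref{twist}), the bundle $(e\times\rho)^*\mathcal P\otimes L$ on $\tilde X\times\tilde C$ is therefore isomorphic to its pullback by the diagonal action of $t$. The $p$th iterate of such an isomorphism is a scalar, which can be rescaled to $1$. So the bundle descends to a line bundle $\mathcal L$ on
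\[
\Omega=(\tilde X\times\tilde C)/\langle t\rangle.
\]
On the fibers of $\Omega\to X$ it has degree $\deg L$. On the fibers of $\Omega\to C$ it is algebraically trivial.

Make $\mathcal L$ very ample by twisting with a $p$th power, and let $Y$ be a nonsingular member of its linear system. The two projections of $Y$ have the required degrees. (The condition on $g$ is automatic if $n>1$.) The pullbacks of $a$ and $\alpha$ to $\Omega$ are congruent, because both classify the covering $\tilde X\times\tilde C\to\Omega$.
\end{proof}

\section{The natural transformations}
\label{nt}

Call a natural transformation $\tau$ {\em multiplicative} if
\[
\tau(\cf_{X\times X'})=\tau(\cf_X)\times\tau(\cf_{X'})
\]
for all $X$ and $X'$. Kwieci\'nski \cite{kw} proved that $\mpc$ is multiplicative.

Further examples come from power series $\lambda(x)=x+a_1x^2+a_2x^3+\cdots$ over $R$ which are {\em additive}, meaning that $\lambda(x+y)=\lambda(x)+\lambda(y)$. For each such series there is a natural transformation $\theta_\lambda:A_*\to A_*\otimes R$, commuting with cross products, such that
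\begin{equation}
\label{theta}
\theta_\lambda[X]=\prod_i\frac{x_i}{\lambda(x_i)}\frown[X]
\end{equation}
when $X$ is nonsingular and $TX$ has Chern roots $x_i$. Indeed Chow theory is the universal oriented theory with additive formal group law, and changing the orientation by $\lambda$ leaves that law additive; see \cite[Thm.\ 4.5.1]{lm} and \cite{levine}. For $R=\ZZ/p$ and $\lambda=x+x^p$ this is the total Steenrod operation of \cite{brosnan}. Put $\mpc^\lambda=\theta_\lambda\circ\mpc$, followed by the cycle map when the target is singular homology.

\begin{theorem}
\label{mult}
Let $R$ be a commutative ring. Suppose that $\tau$ is a multiplicative natural transformation from $\CC$ to $H_*(-;R)$ or to $A_*\otimes R$, and that the top component of $\tau(\cf_{\PP^1})$ is $[\PP^1]$. Then $\tau=\mpc^\lambda$ for a unique additive power series $\lambda=x+\cdots$ over $R$.
\end{theorem}

\begin{corollary}
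With integer coefficients, in either theory, $\mpc$ is the only multiplicative natural transformation whose top component on $\PP^1$ is $[\PP^1]$.
\end{corollary}

The next two theorems concern arbitrary natural transformations. The integers $r_i$ are those of section~\ref{func}.

\begin{theorem}
\label{hom}
Suppose that $\tau$ is a natural transformation from $\CC$ to integral singular homology. For every variety $X$ and every $\varphi\in\CC(X)$, the classes $\tau(\varphi)$ and $\sum r_i\mpc_i(\varphi)$ have the same component in $H_j(X)$ whenever $j>\dim X$.
\end{theorem}

\begin{theorem}
\label{chow}
Suppose that $\tau$ is a natural transformation from $\CC$ to the integral Chow groups. Let $X$ be a variety of dimension $n$, and let $\varphi\in\CC(X)$. The component of $\tau(\varphi)$ in $A_i(X)$ is $r_i\mpc_i(\varphi)$ if $i=0$, if $i\geq n-1$, or if $i=n-2\geq2$. In particular $\tau=\sum r_i\mpc_i$ on all curves and surfaces.
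\end{theorem}

\begin{proof}[Proof of corollary]
The coefficients of an additive series satisfy $(k+1)a_k=0$. Over $\ZZ$ this forces $\lambda=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mult}]
Chow groups are generated by pushforwards of fundamental classes of nonsingular varieties. It follows from (\ref{theta}) that if $\lambda'-\lambda=bx^{k+1}+\cdots$, then for nonsingular $X$
\begin{equation}
\label{change}
\mpc^{\lambda'}(X)-\mpc^\lambda(X)=-b\,s_k(TX)+\text{terms of higher codegree}.
\end{equation}
The leading term vanishes on both $\PP^k$ and $\PP^{k+1}$ only if $(k+1)b=(k+2)b=0$, that is, only if $b=0$. This proves uniqueness.

For existence, we begin with the top component of $\tau(X)$, which we write as $t(X)[X]$. If $Y\to X$ is surjective and generically finite of degree $d$, then $d\,t(Y)=d\,t(X)$. In particular $t$ is a birational invariant. By multiplicativity $t$ equals $1$ on a point and on $(\PP^1)^n$, and hence on $\PP^n$. An $n$-dimensional variety embedded with degree $d\geq2$ has rational maps to $\PP^n$ of degrees $d$ and $d-1$, given by projection from a general center and from a center through a general point of the variety. Therefore $t(X)=1$ for all $X$.

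Now let $q>0$. Suppose that we have an additive series $\lambda$ such that $\tau(X)-\mpc^\lambda(X)$ has no component of codegree less than $q$, for every nonsingular $X$. For $q=1$ we can take $\lambda=x$. Let $\sigma(X)$ be the component of codegree $q$. For each $n$, the component of $\tau-\mpc^\lambda$ of degree $2n-q$ vanishes below dimension $n$. Hence (\ref{deg}) and Lemma~\ref{exp} apply in each dimension. Since $\tau$ and $\mpc^\lambda$ are multiplicative, $\sigma$ satisfies (\ref{leibniz}). The two transformations agree on a point, and so by naturality they agree in degree zero on $\PP^1$. Thus $\sigma(\PP^1)=0$.

We may therefore apply Lemma~\ref{der} to each primary part $\sigma_p$. If $q$ is odd, then $\sigma=0$ and we keep $\lambda$. If $q=2k$, then $\sigma_p(X)=b_p\,s_k(TX)$ for some $b_p\in R$ killed by $p$. When $\dim X=k$, this class pushes forward to zero on a point, by (\ref{deg}). The degree of $s_k(TX)$ is $k+1$ for $X=\PP^k$. For a nonsingular hypersurface of bidegree $(1,1)$ in $\PP^i\times\PP^{k+1-i}$, with $2\leq i\leq k-1$, it is $-\binom{k+1}{i}$. Hence
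\[
\binom{k+1}{i}b_p=0\qquad(1\leq i\leq k).
\]
In particular $b_p=0$ unless $p$ divides $k+1$, so $b=\sum_pb_p$ is a finite sum. The same equations say that $bx^{k+1}$ is additive. By (\ref{change}), the additive series $\lambda-bx^{k+1}$ satisfies the inductive hypothesis for $q+1$. The successive series converge coefficientwise to an additive series $\lambda$ with $\tau(X)=\mpc^\lambda(X)$ for all nonsingular $X$. By resolution of singularities, $\tau=\mpc^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hom}]
Let $\sigma$ be the component of degree $j$ of the defect. Suppose that it vanishes below dimension $n$, where $n<j$, and let $X$ be nonsingular of dimension $n$. The class $\sigma(X)$ is torsion. If $2n\leq j$ it is zero, since $H_j(X)$ is torsion-free. Otherwise $q=2n-j$ satisfies $0<q<n$, and $\sigma(X)=0$ by Lemma~\ref{range}(a). By induction $\sigma$ vanishes below dimension $j$, which is the assertion.
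\end{proof}

\begin{proof}[Proof of Theorem~\ref{chow}]
Let $\sigma$ be the component of the defect in $A_i$. Again we argue by induction on the dimension. If $\dim X\leq i$, then $A_i(X)$ is torsion-free and $\sigma(X)=0$. Suppose then that $\sigma$ vanishes below dimension $n>i$, and let $X$ be nonsingular of dimension $n$. We must show that $\sigma_p(X)=0$ for each prime $p$. By Lemma~\ref{exp}, the values of $\sigma_p$ on all varieties of dimension $n$ are killed by $p$.

Suppose that $i=0$. By Roitman's theorem \cite{roitman}, the Albanese map identifies the torsion of $A_0(X)$ with $\operatorname{Hom}(H^1(X),\QQ/\ZZ)$, compatibly with pushforward. The class $\sigma_p(X)$ vanishes on $pH^1(X)$. For any other $a\in H^1(X)$, Lemma~\ref{curve} and (\ref{deg}) give
\[
\deg(f)\,\langle a,\sigma_p(X)\rangle
=\langle f^*a,\sigma_p(Y)\rangle
=\langle g^*\alpha,\sigma_p(Y)\rangle
=\deg(g)\,\langle\alpha,\sigma_p(C)\rangle=0.
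\]
Hence $\sigma_p(X)=0$.

In the remaining cases the codimension $k=n-i$ is $1$ or $2$, and $2k-1<n$. Bloch \cite{bloch} defined a homomorphism from the torsion of $A^k(X)$ to $H^{2k-1}(X;\QQ/\ZZ)$ which commutes with pushforward. It is injective for $k=1$ by Kummer theory, and for $k=2$ by the theorem of Merkurjev and Suslin \cite[\S18]{ms}. Lemma~\ref{range}(b), with $q=2k-1$ and $m=p$, shows that the image of $\sigma_p(X)$ is zero. Hence $\sigma_p(X)=0$.
\end{proof}

All three theorems remain true on the category of complete complex varieties. By Chow's lemma and resolution of singularities, a constructible function on such a variety $X$ is an integer combination of functions $f_*\cf_Y$ with $Y$ nonsingular, projective, and of dimension at most $\dim X$. Each assertion therefore follows from the projective case.

\end{document}
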